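\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Largest Covering Radius of a Code with Given Dual Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical inequality of Tiet\"av\"ainen states that a code $C$ of length $n$ over $s$ symbols, with dual distance greater than $k$, has covering radius
\[\rho(C)\le \lfloor n-t(n,k)\rfloor,\]
where $t(n,k)$ is given by the largest zero of a Krawtchouk polynomial. For binary $k$-wise independent distributions, the second term of this bound was matched up to a constant factor by Bazzi and by Boppana, H\aa stad, Lee, and Viola. By studying the dual polynomials of the underlying moment problem, we show that for every alphabet and all $k\le c_sn$, some code comes within $1$ of the bound. We also find the least possible maximum of a sum of $n$ $k$-wise independent Bernoulli$(p)$ variables, up to an absolute additive constant, for all $n$, $k$, and $p$. Our construction does not give linear codes, and for those the question remains open.
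\end{abstract}

\section{Introduction}

\subsection{A Covering Radius Inequality}

A code is a nonempty set $C\subseteq\{0,\ldots,s-1\}^n$. Its covering radius $\rho(C)$ is the largest Hamming distance from a word to $C$. Its dual distance exceeds $k$ exactly when any $k$ coordinates of a random codeword are independent and uniform \cite{delsarte}. Let $\rho_s(n,k)$ be the largest covering radius of such a code. We wish to determine this number.

The upper bound comes from a question about small deviations. The number of places in which a random codeword agrees with a fixed word is a sum of $k$-wise independent Bernoulli variables with mean $p=1/s$. How far above its mean must such a sum sometimes be? For $0<p<1$, let $M(n,k,p)$ be the least integer $R$ for which there are $k$-wise independent Bernoulli$(p)$ variables with
\[\Pr[X_1+\cdots+X_n\le R]=1.\]
Let $x(n,d)$ be the largest zero of the orthogonal polynomial of degree $d$ for $\Bin(n,p)$, and set
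\[t(n,2d-1)=x(n,d),\qquad t(n,2d)=1+x(n-1,d).\]
Then $M(n,k,p)\ge t(n,k)$. With $p=1/s$, this is the bound of Tiet\"av\"ainen \cite{tiet90,tiet91} (see also \cite{fl}):
\begin{equation}\label{tiet}
\rho_s(n,k)\le\lfloor n-t(n,k)\rfloor.
\end{equation}

For $s=2$ and $1\ll k\ll n$, the right side is $n/2-(1+o(1))\sqrt{kn/2}$. Random linear codes and the sphere covering bound give only
\[\rho_2(n,k)\ge n/2-O\big(\sqrt{kn\log(n/k)}\big);\]
see \cite{bazzi19} for a discussion of this gap. For linear codes, (\ref{tiet}) has been improved when $k/n$ is not too small \cite{ahll}.

More is known for distributions than for codes. Bazzi \cite{bazzi17} proved $M(n,k,1/2)\le n/2+\sqrt{kn}$ for large $k\le n^{1/3}/\log^2n$. Boppana, H\aa stad, Lee, and Viola \cite{bhlv} obtained $n/2+O(\sqrt{kn})$ for all $k$. Neither result reaches the constant in (\ref{tiet}).

\subsection{Our Results}

In Section \ref{mainsec}, we show that (\ref{tiet}) is off by at most $1$.

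\begin{theorem}\label{codes}
For every $s\ge2$ there is $c_s>0$ such that, with $p=1/s$ and $1\le k\le c_sn$,
\[\lfloor n-t(n,k)\rfloor-1\le\rho_s(n,k)\le\lfloor n-t(n,k)\rfloor.\]
\end{theorem}

In particular, if $k/n\to\alpha<c_2$, then $\rho_2(n,k)/n\to\frac12\big(1-\sqrt{\alpha(2-\alpha)}\big)$.

For distributions we need no restriction on $k$. Conditioning on $j$ of the bits being $1$ shows that $M(n,k,p)$ is at least
\[T(n,k)=\max_{0\le j<k}\big(j+t(n-j,k-j)\big).\]
This lower bound is standard. In Section \ref{setup}, we prove that it is essentially the truth.

\begin{theorem}\label{bits}
There is an absolute constant $C$ such that for all $1\le k\le n$ and $0<p<1$,
\[\lceil T(n,k)\rceil\le M(n,k,p)\le\lceil T(n,k)\rceil+C.\]
We may take $C=1$ unless $7/16<p<1/2$. If $p\ge1/2$ or $k\le2(n-1)p-1$, then $T$ may be replaced by $t$.
\end{theorem}

The value $C=1$ covers every $p=1/s$. To see the shape of the answer, write $q=1-p$, fix $p$, and let $k/n\to\alpha$. Then
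\begin{equation}\label{limit}
\frac{M(n,k,p)}{n}\longrightarrow
\begin{cases}
\big(\sqrt{p(1-\alpha/2)}+\sqrt{q\alpha/2}\big)^2, & \alpha\le2\min\{p,q\},\\
1, & p\ge1/2,\ \alpha\ge2q,\\
1-(1-2p)(1-\alpha), & p\le1/2,\ \alpha\ge2p.
\end{cases}
\end{equation}
The first line is also the ``semicircle law'' of decoded quantum interferometry \cite{dqi}. Thus, in that range, $k$-wise independence alone guarantees nothing better than this law.

Our approach follows Garnett's work on Feige's inequality \cite{garnett}. There, moments are tested against a dual polynomial with prescribed double roots, and the two signs of the third moment are handled separately. The same duality is used to find extremal $2$- and $3$-wise independent bits. We carry this out for every $k$. On the integers, a double root becomes a pair of adjacent roots. The sign of the third central moment $npq(q-p)$ then decides how the resulting expression splits into positive parts, and which of the last two lines of (\ref{limit}) occurs.

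Pairs of adjacent roots are classical in discrete moment problems, and Peled, Yadin, and Yehudayoff \cite{pyy} used them for $k$-wise independent bits. Reading a product $P(x)P(x+1)$ as a quadratic form in $P$ is an idea we recall from Brady's treatment of Selberg's model sieve problem \cite{brady}, a Poisson analogue of Theorem \ref{nc} below. The passage from distributions to codes uses the designs of Kuperberg, Lovett, and Peled \cite{klp}.

In Section \ref{never}, we apply Theorem \ref{bits} to a problem of Benjamini, Gurel-Gurevich, and Peled \cite{bgp}. Let $n_c(k,p)$ be the least $n$ for which $n$ $k$-wise independent Bernoulli$(p)$ variables can avoid ever being all $1$. For $p\ge1/2$, they proved a lower bound of about $k/(2q)$. When $1/q$ is a prime power, they also proved an upper bound $O((k/q)\log(1/q))$. Their lower bound is asymptotically correct, uniformly in $p$.

\begin{theorem}\label{nc}
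Let $p\ge1/2$ and $d=\lceil k/2\rceil$. Then
\[\frac dq\le n_c(k,p)\le\frac{d+\sqrt d+1}{q}+2.\]
\end{theorem}

\section{Setup}\label{setup}

Throughout, $X\sim\Bin(n,p)$ and $q=1-p$. If $N=n+1$ and $Z\sim\Bin(N,p)$, then for any function $g$,
\begin{equation}\label{bias}
\E[Zg(Z)]=Np\E[g(X+1)],\qquad \E[(N-Z)g(Z)]=Nq\E[g(X)].
\end{equation}

\subsection{A Moment Problem}

Call a probability measure on $\{0,\ldots,n\}$ \emph{$k$-admissible} if its first $k$ moments are those of $X$. The law of a sum of $k$-wise independent Bernoulli$(p)$ variables is $k$-admissible.

Conversely, draw $S$ from a $k$-admissible measure and set a uniformly random set of $S$ bits to $1$. For $j\le k$, any $j$ given bits are all $1$ with probability $\E[\binom Sj]/\binom nj=p^j$, so the bits are $k$-wise independent. Hence $M(n,k,p)$ is the least $R$ such that $\{0,\ldots,R\}$ supports a $k$-admissible measure. Note that $M(n,k,p)\ge k$, since $\E[\binom Sk]>0$.

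Call a polynomial \emph{paired} if it is a product, possibly empty, of factors $(x-z)(x-z+1)$ with $z\in\mathbb Z$. A paired polynomial is nonnegative on $\mathbb Z$. If its degree is $2d-2$, it equals $P(x)P(x+1)$ for some $P$ of degree $d-1$.

\begin{lemma}\label{dual}
Let $I=\{L,\ldots,R\}$ with $R-L\ge k$, and let $\Lambda$ be a linear functional on polynomials of degree at most $k$. Suppose $\Lambda(F)\ge0$ for every $F$ of degree $k$ of the form
\begin{itemize}
\item $(x-L)f$ or $(R-x)f$, if $k$ is odd,
\item $f$ or $(x-L)(R-x)f$, if $k$ is even,
\end{itemize}
with $f$ paired. Then there is $\mu\ge0$ such that $\Lambda(F)=\sum_{w\in I}\mu(w)F(w)$ for all $F$.
\end{lemma}

\begin{proof}
By Farkas' lemma, we need $\Lambda\ge0$ on the cone of polynomials of degree at most $k$ that are nonnegative on $I$. This cone is pointed and polyhedral in $\mathbb R^{k+1}$. So it is generated by polynomials with $k$ distinct, hence simple, zeros in $I$.

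For such a polynomial, a maximal run of consecutive zeros containing neither $L$ nor $R$ has even length. Otherwise the values on its two sides would have opposite signs. After removing $L$ or $R$ from a run of odd length, the remaining zeros therefore split into adjacent pairs. This gives a positive multiple of one of the listed forms.
\end{proof}

\begin{lemma}\label{odd}
Let $k=2d-1\le n$, and let $y\ge0$ be real. If $\E[(y-X)f(X)]\ge0$ for every paired $f$ of degree $2d-2$, then $M(n,k,p)\le\lceil y\rceil$.
\end{lemma}

\begin{proof}
The hypothesis also holds with $R=\lceil y\rceil$ in place of $y$, and we may assume $R<n$. If $R<k$, take $f=x(x-1)\cdots(x-2d+3)$. Then $(R-x)f$ is nonpositive on $\{0,\ldots,n\}$ and negative at $n$, a contradiction. So $R\ge k$. Since $\E[Xf(X)]\ge0$ for every paired $f$, Lemma \ref{dual} applies with $L=0$ and $\Lambda(F)=\E[F(X)]$.
\end{proof}

\subsection{Krawtchouk Polynomials}

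Let $K_0,\ldots,K_n$ be the orthonormal polynomials for $X$, with positive leading coefficients. We use the following standard facts \cite{lev,szego}. The three-term recurrence has coefficients
\[a_j=\E[XK_j(X)^2]=p(n-j)+qj,\qquad b_j=\E[XK_{j-1}(X)K_j(X)]=\sqrt{pq\,j(n-j+1)}.\]
The difference equation is
\begin{equation}\label{diffeq}
p(n-x)K_j(x+1)+qxK_j(x-1)=\big(np+(q-p)x-j\big)K_j(x).
\end{equation}
The polynomials $\widehat K_j=K_j/K_j(0)$ satisfy $\widehat K_j(i)=\widehat K_i(j)$ for integers $0\le i,j\le n$. The zeros of $K_d$ are simple, lie in $(0,n)$, and interlace those of $K_{d-1}$. There is an integer strictly between any two of them.

The zeros of $K_d$ are the eigenvalues of the $d\times d$ tridiagonal matrix $J$ with diagonal $a_0,\ldots,a_{d-1}$ and off-diagonal $b_1,\ldots,b_{d-1}$. For $P=\sum_{j<d}c_jK_j$ we have $\E[XP(X)^2]=c^TJc$, and so
\begin{equation}\label{rayleigh}
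\E[XP(X)^2]\le x(n,d)\E[P(X)^2],
\end{equation}
with equality for some $P\ne0$. Putting $c_d=0$, we can also write
\begin{align}
\E[XP(X)^2]&=\sum_{j=1}^d\big(\sqrt{p(n-j+1)}\,c_{j-1}+\sqrt{qj}\,c_j\big)^2,\label{sos1}\\
\E[(n-X)P(X)^2]&=\sum_{j=1}^d\big(\sqrt{q(n-j+1)}\,c_{j-1}-\sqrt{pj}\,c_j\big)^2.\label{sos2}
\end{align}
Furthermore,
\begin{equation}\label{mono}
x(n,d)\le x(n+1,d)\le x(n,d)+1.
\end{equation}
The first inequality holds because the entries of $J$ are nonnegative and increase with $n$. The second follows from (\ref{rayleigh}) and $\E[g(Z)]=q\E[g(X)]+p\E[g(X+1)]$.

Let $\xi_d(p)$ be the smallest zero of $K_d$. Thus $\xi_1(p)=np$, and reflection gives $x(n,d)=n-\xi_d(q)$.

\begin{lemma}\label{swap}
For $1\le i,d\le n$, we have $\xi_i(p)<d$ if and only if $\xi_d(p)<i$.
\end{lemma}

\begin{proof}
Suppose $\xi_i<d$, and let $j\le d$ be the least integer above $\xi_i$. Then $j$ comes before any second zero of $K_i$, so $\widehat K_j(i)=\widehat K_i(j)<0$. As $\widehat K_j(0)=1$, we get $\xi_d\le\xi_j<i$. The converse is symmetric.
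\end{proof}

\begin{lemma}\label{reduce}
\begin{enumerate}
\item[(a)] If $2d-1\le n$, every $(2d-1)$-admissible measure has a support point that is at least $x(n,d)$, and one that is at most $\xi_d(p)$.
\item[(b)] For $2\le k\le n$, we have $M(n,k,p)\ge1+M(n-1,k-1,p)$. Equality holds if $k$ is even, or if $k=2d-1$ and $d>np$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z$ be a zero of $K_d$, let $P=K_d/(x-z)$, and let $S$ have the given law. Then $\E[(S-z)P(S)^2]=0$ and $\E[P(S)^2]>0$. So $S$ cannot lie strictly on one side of $z$.

(b) The inequality follows by conditioning on $X_1=1$. Let $\mu'$ be an optimal measure for $(n-1,k-1)$, and let $R=1+M(n-1,k-1,p)\ge k$. Define a signed measure on $\{0,\ldots,R\}$ by
\[\mu(w)=\frac{np}{w}\,\mu'(w-1)\quad(w\ge1),\qquad\mu(0)=1-\sum_{w\ge1}\mu(w).\]
By (\ref{bias}), $\mu$ has the same first $k$ moments as $X$.

If $k$ is even, it follows that $\E[X(R-X)f(X)]\ge0$ for every paired $f$ of degree $k-2$. Lemma \ref{dual} with $L=0$ then gives $M(n,k,p)\le R$.

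Now let $k=2d-1$ and $d>np$. Lemma \ref{swap} gives $\xi_d(p)<1$, so by (a) every $k$-admissible measure has positive mass at $0$. If $\mu(0)$ were negative, some convex combination of $\mu$ and $\Bin(n,p)$ would be $k$-admissible with no mass at $0$. Hence $\mu\ge0$, and again $M(n,k,p)\le R$.
\end{proof}

\subsection{$P(x)P(x+1)$}

The next lemma is the heart of the paper. It says that (\ref{rayleigh}) survives, with a bounded loss, when the square is replaced by $P(x)P(x+1)$.

\begin{lemma}\label{key}
Let $1\le d\le n$, $N=n+1$, $m=\min\{p,q\}$, and $\varepsilon=|q-p|$. Suppose $D=mN-d+1$ is positive. Let $b=\max_{0\le j<d}\sqrt{pq\,j(N-j+1)}$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\eta\ge b/(4D^2)$;
\item[(ii)] $p<1/2$ and $\eta\ge1/(16\varepsilon D)$.
\end{enumerate}
Then every real polynomial $P$ of degree less than $d$ satisfies
\[\E\big[\big(x(n,d)+\tfrac12+\eta-X\big)P(X)P(X+1)\big]\ge0.\]
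\end{lemma}

\begin{proof}
In this proof, $K_j$, $a_j$, $b_j$, and $J$ refer to $Z\sim\Bin(N,p)$. Write $P=\sum_{j<d}c_jK_j$, and put $y=x(n,d)+1+\eta$. Define
\[AP(z)=p(N-z)P(z+1)+qzP(z-1).\]
By (\ref{bias}),
\begin{equation}\label{phi}
\Phi:=\E[(y-Z)P(Z)\,AP(Z)]=2Npq\,\E\big[(y-\tfrac12-X)P(X)P(X+1)\big],
\end{equation}
so we must show that $\Phi\ge0$.

Here the sign of the third moment enters. Let $Y(z)=z$ if $p\le1/2$, and $Y(z)=N-z$ otherwise. In both cases $Np+(q-p)z=mN+\varepsilon Y(z)$. With $D_j=mN-j\ge D$, the difference equation (\ref{diffeq}) becomes
\[AP=\sum_{j<d}D_jc_jK_j+\varepsilon YP.\]
Let $\tilde c_j=\sqrt{D_j}\,c_j$. The sum above contributes
\[\sum_{j<d}D_j(y-a_j)c_j^2-\sum_{j=1}^{d-1}b_j(D_{j-1}+D_j)c_{j-1}c_j\]
to $\Phi$. Therefore
\begin{equation}\label{split}
\Phi=\tilde c^{\,T}(y-J)\tilde c+\varepsilon\E[Y(Z)(y-Z)P(Z)^2]-\Delta,
\end{equation}
where
\[\Delta=\sum_{j=1}^{d-1}b_j\big(\sqrt{D_j+1}-\sqrt{D_j}\big)^2c_{j-1}c_j\le\frac1{4D}\sum_{j=1}^{d-1}b_j(c_{j-1}c_j)_+.\]

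By (\ref{mono}), the largest eigenvalue of $J$ is at most $y-\eta$. So the first term of (\ref{split}) is at least $\eta D\sum c_j^2$. For the second term we use (\ref{bias}) and (\ref{rayleigh}). If $p>1/2$, then
\[\E[Y(Z)(y-Z)P(Z)^2]=Nq\E[(y-X)P(X)^2]\ge0.\]
If $p\le1/2$, then
\[\E[Y(Z)(y-Z)P(Z)^2]=Np\E[(y-1-X)P(X+1)^2]\ge\eta\E[ZP(Z)^2].\]

Under (i), we have $\Delta\le\frac b{4D}\sum c_j^2$, and the first term absorbs $\Delta$. Under (ii), identity (\ref{sos1}) for $Z$ and the inequality $(u+v)^2\ge4(uv)_+$ give
\[\E[ZP(Z)^2]\ge4\sum_{j=1}^{d-1}b_j(c_{j-1}c_j)_+\ge16D\Delta,\]
and the second term absorbs $\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{bits}}

\begin{proof}
The lower bound follows from Lemma \ref{reduce}. For the upper bound, we use the equality in Lemma \ref{reduce}(b) to pass from $(n,k)$ to $(n-1,k-1)$. We do so whenever $k$ is even, and also whenever $p<1/2$ and $k=2d-1\ge3$ with $d>np$. If $p\ge1/2$ or $k\le2(n-1)p-1$, there is no step for odd $k$ and exactly one for even $k$.

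It thus suffices to prove
\begin{equation}\label{goal}
M(n,2d-1,p)\le\lceil x(n,d)\rceil+C
\end{equation}
when $d=1$, or $p\ge1/2$, or $d\le np$. For $d=1$ this is immediate from Lemma \ref{odd}, so let $d\ge2$. We keep the notation of Lemma \ref{key}. Whenever that lemma applies with $\eta=1/2$, Lemma \ref{odd} gives (\ref{goal}) with $C=1$.

\emph{Case 1}: $p\ge1/2$. \\
If $\xi_2(q)<d$, then $\xi_d(q)<2$ by Lemma \ref{swap}. So $\lceil x(n,d)\rceil+1\ge n$, and there is nothing to prove. Otherwise
\[d\le\xi_2(q)=nq+\varepsilon/2-\sqrt{npq+\varepsilon^2/4}.\]
Then $d\le nq$ and $D\ge\sqrt{npq}+1/2$. Also,
\[b^2\le pq\cdot nq(np+2)\le(npq+1/2)^2.\]
Hence $b/(4D^2)\le1/2$, and condition (i) holds with $\eta=1/2$.

\emph{Case 2}: $p\le7/16$ and $d\le np$. \\
Here $D\ge1$ and $\varepsilon\ge1/8$, so condition (ii) holds with $\eta=1/2$.

\emph{Case 3}: $7/16<p<1/2$ and $d\le np$. \\
If $D\ge\sqrt N$, then (i) holds with $\eta=1/2$, because $b\le(N+1)/4$. So assume $D<\sqrt N$, and let $r=n-x(n,d)=\xi_d(q)$. We first claim that
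\begin{equation}\label{rbound}
r=O(1+\varepsilon^2n).
\end{equation}
Let $i=\lceil20\varepsilon^2n\rceil+42$. If $i>n/2$, then $r\le n<2i$. Otherwise, consider the $i\times i$ matrix $J$ for $\Bin(n,q)$. Its diagonal entries are at most $nq$. Its last off-diagonal entry is at least $\sqrt{(i-1)n/10}$, which exceeds $\varepsilon n+\sqrt N$. Testing on the last two coordinates gives
\[\xi_i(q)<nq-\varepsilon n-\sqrt N=np-\sqrt N<d.\]
By Lemma \ref{swap}, $r<i$. This proves (\ref{rbound}).

If $\varepsilon^2n\le16$, then $r=O(1)$, and (\ref{goal}) follows from $M\le n$. Otherwise let $p'=p+1/(\varepsilon N)$, and use primes for the quantities belonging to $p'$. Then $p'<1/2$, $\varepsilon'\ge7\varepsilon/8$, and $D'\ge1/\varepsilon$. So (ii) holds for $p'$ with $\eta=1/2$. Keeping each $1$ independently with probability $p/p'$ preserves $k$-wise independence, and therefore
\[M(n,k,p)\le M(n,k,p')\le\lceil n-r'\rceil+1.\]
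By (\ref{sos2}), $\sqrt r$ is the minimum of $\|\sqrt q\,u-\sqrt p\,v\|$ over unit vectors $c$, where $u_j=\sqrt{n-j+1}\,c_{j-1}$ and $v_j=\sqrt j\,c_j$. Both $u$ and $v$ have norm at most $\sqrt n$. Hence $\sqrt{r'}\ge\sqrt r-2\sqrt n\,(p'-p)$, and by (\ref{rbound}),
\[r-r'\le\frac{4\sqrt{rn}}{\varepsilon N}=O(1).\qedhere\]
\end{proof}

We can now read off (\ref{limit}) from the known limit of the largest zero \cite{lev}. If $d/n\to\beta$, then $x(n,d)/n$ tends to $(\sqrt{p(1-\beta)}+\sqrt{q\beta})^2$ for $\beta\le q$, and to $1$ for $\beta\ge q$. When $p<1/2$ and $\alpha\ge2p$, the reduction stops at length $n'=(n-k)/(1-2p)+O_p(1)$, and $M=n-n'+4pq\,n'+o(n)$.

The additive $1$ in Theorem \ref{bits} cannot be dropped. For $n=9$ and $p=1/2$, the zeros of $K_3$ are $2$, $9/2$, and $7$. By the proof of Lemma \ref{reduce}(a), a $5$-admissible measure on $\{0,\ldots,7\}$ would be supported on $\{2,7\}$, and so would have the wrong variance. Thus $M(9,5,1/2)=8$, while $t(9,5)=7$.

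\section{Proof of Main Theorem}\label{mainsec}

A code is a set, so its words all receive the same probability. To prove Theorem \ref{codes}, we find an admissible measure with small denominators and then realize each of its masses by a design. The proofs of the first two lemmas are postponed to the end of the section.

Fix $s$, let $p=1/s$, and assume $1\le k\le cn$, where $c>0$ is sufficiently small in terms of $s$. In particular, $n\ge1/c$ is large. Call a positive quantity \emph{tame} if it is at most $e^{\omega(c)n}$, where $\omega$ depends only on $s$ and $\omega(c)\to0$ as $c\to0$. Examples are $n$, $s^k$, and $(C_0n/k)^{C_0k}$ for a constant $C_0$. Set
\[L=\lceil p^3n/200\rceil,\qquad R=\lceil t(n,k)\rceil+1,\qquad I=\{L,\ldots,R\}.\]
The row sums of $J$ show that $np\le t(n,k)\le np+O(\sqrt c\,n)$. So $R-L\ge k$, and every $w\in I$ satisfies $k\le w\le n-k$.

\subsection{Lemmas}

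Lemma \ref{key} leaves a little room, which we use to put mass on every point of $I$.

\begin{lemma}\label{slack}
There is a $k$-admissible measure $\mu$ supported on $I$ for which $1/\min_{w\in I}\mu(w)$ is tame.
\end{lemma}

Once all the masses are bounded below, they can be rounded.

\begin{lemma}\label{round}
There are a tame integer $H$ and a $k$-admissible measure $\mu$ supported on $I$ such that $H\mu(w)$ is a positive integer for every $w\in I$.
\end{lemma}

A \emph{simple $k$-design} with block size $w$ is a family of distinct $w$-subsets of $\{1,\ldots,n\}$ that covers all $k$-subsets equally often. It then covers all $j$-subsets equally often for each $j\le k$. The following is a consequence of the asymptotic count of simple designs by Kuperberg, Lovett, and Peled.

\begin{lemma}[\cite{klp}]\label{designs}
There is an absolute constant $C_0$ with the following property. Let $1\le k\le w\le n-k$, and let $B$ be an integer such that $B\binom wj/\binom nj\in\mathbb Z$ for $1\le j\le k$ and
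\[\min\Big\{B,\binom nw-B\Big\}\ge(C_0n/k)^{C_0k}.\]
Then there is a simple $k$-design with block size $w$ and exactly $B$ blocks.
\end{lemma}

\subsection{Proof of Theorem \ref{codes}}

The upper bound is (\ref{tiet}), which also follows from Lemma \ref{reduce}. Since $n-R=\lfloor n-t(n,k)\rfloor-1$, the lower bound follows from the next statement.

\begin{theorem}
There is a code $C\subseteq\{0,\ldots,s-1\}^n$ with dual distance greater than $k$ in which every word has at most $R$ zeros. In particular, $\rho(C)\ge n-R$.
\end{theorem}

\begin{proof}
We first check that $\binom nj$ divides $\binom nk\lcm(1,\ldots,k)$ for $j\le k$. By Kummer's theorem, the exponent of a prime $\ell$ in $\binom nj$ is the number of $i\ge1$ with $(n\bmod\ell^i)<(j\bmod\ell^i)$. Any such $i$ with $\ell^i>k$ is also counted for $\binom nk$. The number of $i\ge1$ with $\ell^i\le k$ is the exponent of $\ell$ in $\lcm(1,\ldots,k)$, and the claim follows.

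Since $\lcm(1,\ldots,k)=e^{O(k)}$, there is a tame integer $G\ge(C_0n/k)^{C_0k}$ that is divisible by $\binom nj$ for all $j\le k$. Take $H$ and $\mu$ from Lemma \ref{round}, and for $w\in I$ let
\[B_w=GH\mu(w)(s-1)^{w-L}.\]
This is a positive multiple of $G$. For small $c$ we have $n/w\ge s-1/2$, and so $\binom nw\ge(s-1/2)^w$. As $w\ge p^3n/200$ and $GH$ is tame,
\[B_w\le GH(s-1)^w\le\frac12\binom nw.\]
By Lemma \ref{designs}, there is a simple $k$-design $\mathcal D_w$ with block size $w$ and $B_w$ blocks.

Let $C$ consist of all words whose set of zero positions is a block of some $\mathcal D_w$, $w\in I$. The number of codewords with $w$ zeros is
\[B_w(s-1)^{n-w}=GH(s-1)^{n-L}\mu(w),\]
so the number of zeros in a random codeword has law $\mu$. For $j\le k$, any $j$ given coordinates are therefore all zero with probability
\[\sum_{w\in I}\mu(w)\binom wj\Big/\binom nj=p^j.\]
Thus the indicators of the zeros are $k$-wise independent with mean $1/s$. Given the zero positions, the other symbols are independent and uniform on $\{1,\ldots,s-1\}$. Hence any $k$ coordinates are independent and uniform. Finally, the zero word is at distance at least $n-R$ from $C$.
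\end{proof}

We have not computed $c_s$, which depends on the constant in Lemma \ref{designs}. The construction gives no control over linearity, and we do not know whether linear codes can match the second term of (\ref{tiet}) for $1\ll k\ll n$. Our results do show that an improvement for linear codes in that range must use more than their dual distance.

\subsection{Proofs of Lemmas}

\subsubsection{Proof of Lemma \ref{slack}}

\begin{proof}
Let $f$ be paired, of degree at most $k$, and write $E=\E[f(X)]$. We interpolate $f$ at the nodes $w=\lfloor np\rfloor,\ldots,\lfloor np\rfloor+k$. At each node, $f(w)\le E/\Pr[X=w]$, and $1/\Pr[X=w]$ is tame by Stirling's formula. On $[0,n]$, the absolute values of the Lagrange polynomials sum to at most $(2n)^k/k!$. Hence there is a tame $W$, independent of $f$, such that
\begin{equation}\label{sup}
f(x)\le WE\qquad(0\le x\le n).
\end{equation}
Since $\Pr[X<np/2]\le e^{-np/8}$, for small $c$ we get
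\begin{equation}\label{tail}
\E[f(X)\mathbf 1_{\{X<np/2\}}]\le n^{-4}E.
\end{equation}

We claim that each polynomial $F$ listed in Lemma \ref{dual} satisfies
\begin{equation}\label{quarter}
\E[F(X)]\ge E/4,
\end{equation}
where $f$ is its paired factor. This is trivial for $F=f$. For $F=(x-L)f$ it follows from (\ref{tail}), as $L\le np/4$.

For the other two forms, let $d=\lceil k/2\rceil$ and $R_0=t(n,k)+3/4$, so that $R\ge R_0+1/4$. For each of the lengths $n$, $n-1$, and $n-2$, we have $D\ge pn/2$ and $b\le n$ in Lemma \ref{key}. So that lemma applies with $\eta=1/4$.

\emph{Case 1}: $k=2d-1$ and $F=(R-x)f$. \\
Lemma \ref{key} gives $\E[(R_0-X)f(X)]\ge0$, and (\ref{quarter}) follows.

\emph{Case 2}: $k=2d$ and $F=(x-L)(R-x)f$. \\
Let
\[g_1(x)=x(R_0-x),\qquad g_2(x)=x(x-1)(R_0+1-x).\]
We have $R_0-1=x(n-1,d)+3/4\ge x(n-2,d)+3/4$, and integer shifts of $f$ are paired. Applying (\ref{bias}) once or twice, and then Lemma \ref{key} at length $n-1$ or $n-2$, we obtain
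\begin{equation}\label{g12}
\E[g_1(X)f(X)]\ge0,\qquad\E[g_2(X)f(X)]\ge0.
\end{equation}
Put $\theta=L/R_0\le p^2/100$. We use the identities
\begin{align*}
(x-L)(R_0-x)&=(1-\theta)g_1(x)-\theta(R_0-x)^2,\\
x(R_0-x)^2&=(R_0-1)g_1(x)-g_2(x)+x(x-1).
\end{align*}
For $np/2\le x\le n$, we have $(R_0-x)^2\le\frac2{np}x(R_0-x)^2$ and $(R-R_0)(x-L)\ge np/16$. In this range, therefore,
\[(x-L)(R-x)\ge\alpha_1g_1(x)+\alpha_2g_2(x)-\frac{2\theta n}{p}+\frac{np}{16}\ge\alpha_1g_1(x)+\alpha_2g_2(x)+\frac{np}{32},\]
where
\[\alpha_1=1-\theta-\frac{2\theta(R_0-1)}{np},\qquad\alpha_2=\frac{2\theta}{np}.\]
Since $R_0\le2np$, we have $0\le\alpha_1\le1$ and $0\le\alpha_2\le1/n$. For $0\le x<np/2$, the final inequality holds after subtracting $4n^2$ from its right side. By (\ref{tail}) and (\ref{g12}),
\[\E[F(X)]\ge(np/32-4n^{-2})E\ge E/4.\]

This proves (\ref{quarter}). By (\ref{sup}), each listed $F$ also satisfies $\sum_{w\in I}F(w)\le2n^3WE$. So with $\beta=1/(8n^3W)$, Lemma \ref{dual} applies to
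\[\Lambda(F)=\E[F(X)]-\beta\sum_{w\in I}F(w).\]
Adding $\beta$ to each mass of the resulting measure gives a $k$-admissible $\mu\ge\beta$ on $I$.
\end{proof}

\subsubsection{Proof of Lemma \ref{round}}

\begin{proof}
Take $\mu$ from Lemma \ref{slack}, and let $\beta$ be its least mass on $I$. Let $\mu_0$ be the signed measure on $\{L,\ldots,L+k\}$ with the same moments as $X$ of orders $0,\ldots,k$. Thus $\mu_0(w)=\E[\ell_w(X)]$, where $\ell_w$ is the Lagrange polynomial for these nodes.

The polynomial $\ell_w$ takes integer values at $k+1$ consecutive integers, so it is an integer combination of $\binom x0,\ldots,\binom xk$. Since $\E[\binom Xj]=\binom njs^{-j}$, it follows that $s^k\mu_0$ is integer valued.

The signed measures on $I$ that annihilate all polynomials of degree at most $k$ have the basis
\[\nu_i=\sum_{j=0}^{k+1}(-1)^j\binom{k+1}j\delta_{i+j},\qquad L\le i\le R-k-1.\]
So $\mu=\mu_0+\sum_i\lambda_i\nu_i$ for some real $\lambda_i$. Let $H$ be the least multiple of $s^k$ with $H\ge2^{k+2}/\beta$; it is tame. Round each $\lambda_i$ to the nearest multiple of $1/H$. This preserves the moments and changes each mass by at most $2^{k+1}/H\le\beta/2$. The new masses are positive multiples of $1/H$.
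\end{proof}

\section{$k$-wise independent bits that are never all $1$}\label{never}

We finish with Theorem \ref{nc}. For $n\ge k$, the bits can avoid being all $1$ exactly when $M(n,k,p)\le n-1$.

\begin{proof}[Proof of Theorem \ref{nc}]
Suppose $nq<d$. If $n\le k$, the bits are fully independent and are all $1$ with positive probability. If $n>k$, Lemma \ref{swap} gives $\xi_d(q)<1$. Then $x(n,d)>n-1$, and Lemma \ref{reduce}(a) gives the same conclusion. This recovers the lower bound, which is due to \cite{bgp}.

Now suppose $n\ge(d+\sqrt d+1)/q+1$, so that $n>k$. Let $n'=n$ if $k$ is odd and $n'=n-1$ if $k$ is even. Taking zeros for length $n'$, we have $n-t(n,k)=\xi_d(q)$. The number $v=n'q$ is at least $d+\sqrt d+1$. The $2\times2$ matrix $J$ for $\Bin(n',q)$ has diagonal entries at least $v$ and off-diagonal entry $\sqrt{pv}$, so
\[\xi_2(q)\ge v-\sqrt v\ge d.\]
By Lemma \ref{swap}, $\xi_d(q)\ge2$. Hence $t(n,k)\le n-2$, and Theorem \ref{bits} gives $M(n,k,p)\le n-1$.
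\end{proof}

\end{document}
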